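\documentclass[11pt]{article}

\usepackage{amssymb, amsfonts, amsmath, amsthm, mathabx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\dalg}{\cD_{\mathrm{alg}}}
\newcommand{\heading}[1]{\refstepcounter{section}\bigskip
  \begin{center}{\bf\large \thesection. #1}\end{center}}

\begin{document}

\begin{center}
{\bf\Large A resolvent proof of the operator model for}

\vspace{6pt}

{\bf\Large multi-variable subordination distributions}
\end{center}
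\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A_1,\ldots,A_k$ be free from $B_1,\ldots,B_k$, with joint
distributions $\mu$ and $\nu$, and let $P$ be the vacuum-projection.
A theorem of Nica says that the operators $A_i+(1-P)B_i(1-P)$ have the
subordination distribution $\mu\boxright\nu$ as their joint distribution.
This note proves the theorem directly from the definition of freeness and
the functional equation of the $R$-transform, by applying the resolvent
of these operators to one explicit series. The proof uses no partitions,
no Fock space and no approximation. Nica's formula for the moments of
$\mu\boxright\nu$ is obtained separately, in a few lines.
\end{abstract}

\heading{Introduction and statement of the theorems}

\noindent
For probability measures $\mu,\nu$ on the real line, the Cauchy transform
of the free additive convolution $\mu\boxplus\nu$ is subordinated to that
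of $\nu$ (see \cite{V93}, \cite{B98}). The subordination function is the
reciprocal Cauchy transform of a measure $\mu\boxright\nu$, which was
studied by Lenczewski \cite{L07}. Nica \cite{N09} extended $\boxright$ to
joint distributions of $k$-tuples by a formula for the $R$-transform. His
main results are an operator model for this extension and the moment
formula on which he bases the model. The purpose of this note is to give
short proofs of both.

Fix $k\geq 1$. Let $\dalg(k)$ be the set of linear functionals $\lambda$ on
$\bC\langle X_1,\ldots,X_k\rangle$ with $\lambda(1)=1$. Let $\cD_c(k)$ be the
subset formed by the joint distributions of $k$-tuples of selfadjoint
elements in $C^*$-probability spaces. Write $\Lambda$ for the algebra of
complex power series in noncommuting indeterminates $z_1,\ldots,z_k$, and
for $f,g\in\Lambda$ put
\[
f(zg):=f(z_1g,\ldots,z_kg).
\]
The moment series of $\lambda\in\dalg(k)$ is
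$M_\lambda=\sum_{n\geq1}\sum_{i_1,\ldots,i_n}
\lambda(X_{i_1}\cdots X_{i_n})\,z_{i_1}\cdots z_{i_n}$.
Its $R$-transform is defined by the functional equation
\begin{equation}\label{eq:R}
R_\lambda\bigl(z(1+M_\lambda)\bigr)=M_\lambda .
\end{equation}
This equation is triangular in the coefficients, so
$\lambda\mapsto R_\lambda$ is a bijection from $\dalg(k)$ onto the series
without constant term. As usual, $\mu\boxplus\nu$ is the distribution with
$R$-transform $R_\mu+R_\nu$ (see \cite{NS06}, Lecture 16).

\begin{definition}[\cite{N09}, Definition 1.1]
For $\mu,\nu\in\dalg(k)$, the {\em subordination distribution}
$\mu\boxright\nu\in\dalg(k)$ is given by
\begin{equation}\label{eq:def}
R_{\mu\boxright\nu}=R_\mu\bigl(z(1+M_\nu)\bigr)\,(1+M_\nu)^{-1}.
\end{equation}
\end{definition}

In the first theorem $NC(n)$ denotes the set of non-crossing partitions of
$\{1,\ldots,n\}$. A block $W$ is {\em inner} if some block has elements
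both below $\min W$ and above $\max W$, and is {\em outer} otherwise. For
$I=(i_1,\ldots,i_n)$, the subtuple of $I$ indexed by a block $V$ is written
$I|V$.

\begin{theorem}[\cite{N09}, Theorem 1.3]\label{thm:moments}
Let $\mu,\nu\in\dalg(k)$. For $I=(i_1,\ldots,i_n)$ let $\alpha_I$ and
$\beta_I$ be the coefficients of $z_{i_1}\cdots z_{i_n}$ in $R_\mu$ and
$R_\nu$. Then
\begin{equation}\label{eq:moments}
(\mu\boxright\nu)(X_{i_1}\cdots X_{i_n})=
\sum_{\pi\in NC(n)}\ \prod_{\substack{V\in\pi\\ \mathrm{outer}}}\alpha_{I|V}
\prod_{\substack{W\in\pi\\ \mathrm{inner}}}\bigl(\alpha_{I|W}+\beta_{I|W}\bigr).
\end{equation}
\end{theorem}

The main theorem is stated here in the more general of the two forms
found in \cite{N09}. A {\em noncommutative probability space}
$(\cA,\varphi)$ is a unital complex algebra with a linear functional such
that $\varphi(1)=1$. A {\em vacuum-projection} for $\varphi$ is a non-zero
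idempotent $P\in\cA$ with $PTP=\varphi(T)P$ for all $T\in\cA$.

\begin{theorem}[\cite{N09}, Theorems 1.4 and 4.9]\label{thm:model}
Let $(\cA,\varphi)$ be a noncommutative probability space with a
vacuum-projection $P$. Let $A_1,\ldots,A_k$ and $B_1,\ldots,B_k$ be two
$k$-tuples in $\cA$, free from each other, with joint distributions $\mu$
and $\nu$. Then the elements
\[
C_i:=A_i+(1-P)B_i(1-P),\qquad 1\leq i\leq k,
\]
have joint distribution $\mu\boxright\nu$.
\end{theorem}

Theorem 1.4 of \cite{N09} is the case where $\cA=B(\cH)$, $\varphi$ is the
state given by a unit vector $\Omega$, and $P$ is the orthogonal projection
onto $\bC\Omega$.

\begin{corollary}[\cite{N09}, Corollary 1.6]\label{cor:positive}
The set $\cD_c(k)$ is closed under $\boxright$.
\end{corollary}

\begin{remark}{\em (Earlier proofs.)}
The proof in \cite{N09} computes in turn the free cumulants, the Boolean
cumulants and the moments of $\mu\boxright\nu$, using a special partial
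order on $NC(n)$. It then matches these moments with a full Fock space
model when $R_\mu$ and $R_\nu$ are polynomials, and reaches Theorem
\ref{thm:model} by a limit in distribution.

The algebraic identities satisfied by $\boxright$ have also been obtained
through conditional freeness by Anshelevich \cite{A10}, and through shuffle
algebras by Ebrahimi-Fard and Patras \cite{EP19}. On the operator side, Liu
\cite{Li18} and Jekel and Liu \cite{JL19} extend Lenczewski's construction to
free products of Hilbert modules. They develop it by means of matricial
Cauchy transforms and of an operad of trees, respectively, and treat
$k$-tuples by passing to matrices. None of this machinery is needed below.
\end{remark}

\begin{remark}{\em (Sources of the present proof.)}
Writing two resolvents in terms of centred elements $x,y$ and summing
alternating words in $x$ and $y$ is the device used by Haagerup \cite{H97}
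and Lehner \cite{Le01} to prove the additivity of the $R$-transform; see
also \cite{D06} and \cite{CJ25}. The sum of all alternating words gives
the resolvent of the free sum. The point of this note is that the words
{\em ending in $x$}, together with the empty word, give the action on the
vacuum of the resolvent of the $C_i$; see Equation (\ref{eq:key}). I have
not seen this observation in the literature. The choice of words mirrors
the $s$-free product space of \cite{L07}.

The identities in Proposition \ref{prop:series} are formal versions of the
subordination equations and are known (cf. \cite{N09}, \cite{EP19}). The
decomposition used for Theorem \ref{thm:moments} is the standard one
(cf. \cite{NS06}, and \cite{BLS96} for two kinds of blocks). Both are
proved here in full.
\end{remark}

\begin{remark}{\em (Organization of the note.)}
Section 2 contains one lemma on power series. Section 3 uses it to compute
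$M_{\mu\boxright\nu}$ and to prove Theorem \ref{thm:moments}. Section 4
proves Theorem \ref{thm:model}, without using Theorem \ref{thm:moments}.
Section 5 recovers the other identities announced in \cite{N09}.
\end{remark}

\heading{Background on power series}

\noindent
A series with constant term $1$ is invertible under multiplication. For
fixed $g\in\Lambda$, the substitution $z_i\mapsto z_ig$ is a unital
endomorphism of $\Lambda$, and it sends $f(zw)$ to
$f\bigl(z\,g\,w(zg)\bigr)$.

\begin{lemma}\label{lem:fixed}
For $\lambda\in\dalg(k)$ and $g,w\in\Lambda$ one has
\[
w=g\bigl(1+R_\lambda(zw)\bigr)
\quad\Longleftrightarrow\quad
w=g\bigl(1+M_\lambda(zg)\bigr).
\]
In particular, $1+M_\lambda$ is the only solution of $w=1+R_\lambda(zw)$.
\end{lemma}

\begin{proof}
The terms of degree $n$ in $R_\lambda(zw)$ involve only terms of $w$ of
degree less than $n$. Hence the equation on the left has at most one
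solution $w$. Substituting $z_i\mapsto z_ig$ in (\ref{eq:R}) shows that
$w=g(1+M_\lambda(zg))$ satisfies $R_\lambda(zw)=M_\lambda(zg)$, so this $w$
is a solution.
\end{proof}

\heading{The moments of $\mu\boxright\nu$ via $R$-transforms}

\begin{notation}\label{not:hrs}
Fix $\mu,\nu\in\dalg(k)$ and put
\[
h:=1+M_{\mu\boxplus\nu},\qquad
r:=R_\mu(zh)\,h^{-1},\qquad s:=R_\nu(zh)\,h^{-1}.
\]
Since $r$ and $s$ have no constant term, we may also put
$u:=(1-r)^{-1}$ and $v:=(1-s)^{-1}$.
\end{notation}

\begin{proposition}\label{prop:series}
With these notations,
\begin{gather}
h^{-1}=1-r-s,\label{eq:h}\\
u\bigl(1+M_\nu(zu)\bigr)=h=v\bigl(1+M_\mu(zv)\bigr),\label{eq:sub}\\
1+M_{\mu\boxright\nu}=u.\label{eq:u}
\end{gather}
\end{proposition}

\begin{proof}
Equation (\ref{eq:R}) for $\mu\boxplus\nu$ reads $h=1+rh+sh$, which is
(\ref{eq:h}). It can also be written $h=u(1+R_\nu(zh))$, so Lemma
\ref{lem:fixed} gives the first equality in (\ref{eq:sub}). The second
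follows by symmetry. Now substitute $z_i\mapsto z_iu$ in (\ref{eq:def}) and
use (\ref{eq:sub}):
\[
R_{\mu\boxright\nu}(zu)=R_\mu(zh)\,(u^{-1}h)^{-1}=ru=u-1 .
\]
The last statement of Lemma \ref{lem:fixed} yields (\ref{eq:u}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Let $D\in\Lambda$ have constant term $1$ and the right-hand sides of
(\ref{eq:moments}) as its other coefficients. Define $H$ in the same way,
but with the weight $\alpha+\beta$ on all blocks. A partition in $NC(n)$
consists of the block $V$ containing $1$, with $m$ elements say, and of
arbitrary non-crossing partitions of the $m$ possibly empty intervals
that follow the elements of $V$. The block $V$ is outer, and the blocks in
the first $m-1$ intervals are inner. A block in the last interval is outer
exactly when it is outer in the partition of that interval. Summing over
all non-empty tuples $J=(j_1,\ldots,j_m)$, we therefore get
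\[
H=1+\sum_J(\alpha_J+\beta_J)\,z_{j_1}H\cdots z_{j_m}H,\qquad
D=1+\sum_J\alpha_J\,z_{j_1}H\cdots z_{j_{m-1}}H\,z_{j_m}D .
\]
The first equation gives $H=h$, by Lemma \ref{lem:fixed}. The second then
says that $D=1+rD$. Thus $D=u=1+M_{\mu\boxright\nu}$.
\end{proof}

\heading{The operator model via resolvents}

\begin{notation}
In the setting of Theorem \ref{thm:model}, we work with power series in
$z_1,\ldots,z_k$ having coefficients in $\cA$, where the $z_i$ commute with
$\cA$. Applying $\varphi$ to each coefficient gives a map to $\Lambda$,
still denoted by $\varphi$. For such a series $F$ and for $f,g\in\Lambda$
one has
\[
\varphi(fFg)=f\varphi(F)g,\qquad PFP=\varphi(F)P .
\]
Put $Q:=1-P$ and
\[
a:=\sum_iA_iz_i,\qquad b:=\sum_iB_iz_i,\qquad c:=\sum_iC_iz_i=a+QbQ .
\]
If $g\in\Lambda$ has constant term $1$, the geometric series gives
\begin{equation}\label{eq:resolvent}
\varphi\bigl((g^{-1}-a)^{-1}\bigr)=\sum_{n\geq0}\varphi\bigl(g(ag)^n\bigr)
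=g\bigl(1+M_\mu(zg)\bigr),
\end{equation}
and likewise for $b$ and $\nu$. We keep Notation \ref{not:hrs}.
\end{notation}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The coefficients of $\varphi((1-c)^{-1})$ are the joint moments of
$C_1,\ldots,C_k$. By (\ref{eq:u}), we must show that this series equals
$(1-r)^{-1}$.

\smallskip
{\em Step 1: alternating words.} Define series $x,y$ without constant term by
\begin{equation}\label{eq:xy}
(1-s-a)(1+x)=h^{-1}=(1-r-b)(1+y).
\end{equation}
By (\ref{eq:resolvent}) and (\ref{eq:sub}), both $(1-s-a)^{-1}$ and
$(1-r-b)^{-1}$ are sent to $h$ by $\varphi$. Hence
$\varphi(x)=\varphi(y)=0$. So the coefficients of $x$ are centred elements
of the unital algebra generated by the $A_i$, and those of $y$ are centred
elements of the unital algebra generated by the $B_i$. Put
\[
p:=1+yx+yxyx+\cdots,\qquad q:=x+xyx+\cdots,\qquad \xi:=p+q .
\]
Every coefficient of $p-1$ or of $q$ is a finite sum of alternating
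products of such centred elements. By the definition of freeness,
\begin{equation}\label{eq:free}
\varphi(q)=0,\qquad \varphi(\xi)=\varphi(p)=1 .
\end{equation}

\smallskip
{\em Step 2: an equation for $\xi$.} Since $q=xp$ and $p=1+yq$, we have
$\xi=(1+x)p$ and $\xi-1=(1+y)q$. Thus (\ref{eq:xy}) gives
\begin{equation}\label{eq:two}
(1-s-a)\,\xi=h^{-1}p,\qquad (1-r-b)(\xi-1)=h^{-1}q .
\end{equation}
The two right-hand sides add up to $(1-r-s)\xi$, by (\ref{eq:h}). Adding
the equations and cancelling this term leaves
\begin{equation}\label{eq:xi}
\xi-a\xi-b(\xi-1)=1-r .
\end{equation}

\smallskip
{\em Step 3: inserting $P$.} Apply $\varphi$ to the second equation in
(\ref{eq:two}). By (\ref{eq:free}), the result is $\varphi(b(\xi-1))=0$.
Together with $\varphi(\xi)=1$, this gives
\[
QbQ\,\xi P=Qb(\xi-1)P=b(\xi-1)P .
\]
So (\ref{eq:xi}), multiplied by $P$ on the right, becomes
\begin{equation}\label{eq:key}
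(1-c)\,\xi P=(1-r)P .
\end{equation}
Multiplying by $P(1-c)^{-1}$ on the left, we obtain
\[
P=P\xi P=\varphi\bigl((1-c)^{-1}\bigr)(1-r)\,P .
\]
As $P\neq0$, it follows that $\varphi((1-c)^{-1})=(1-r)^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Let $\mu,\nu\in\cD_c(k)$. The free product of their GNS representations
(\cite{VDN92}, Section 1.5) provides a Hilbert space with a unit vector
$\Omega$, and two $k$-tuples of bounded selfadjoint operators which are
free and have distributions $\mu$ and $\nu$ in the state given by $\Omega$.
Take $P$ to be the orthogonal projection onto $\bC\Omega$. Then the $C_i$
of Theorem \ref{thm:model} are bounded and selfadjoint.
\end{proof}

\heading{Relations with $\eta$-series and with $\bB_t$}

\noindent
For $\lambda\in\dalg(k)$ put $\eta_\lambda:=1-(1+M_\lambda)^{-1}$. The
convolution power $\lambda^{\boxplus t}$ has $R$-transform $tR_\lambda$.
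The transformations $\bB$ and $\bB_t$ ($t\geq0$) used in \cite{N09} are
determined by
\[
R_{\bB(\lambda)}=\eta_\lambda,\qquad
\eta_{\bB_t(\lambda)}=(1+t)^{-1}\eta_{\lambda^{\boxplus(1+t)}} .
\]

\begin{remark}
$1^o$ Equation (\ref{eq:u}) says that $\eta_{\mu\boxright\nu}=r$, and by
symmetry $\eta_{\nu\boxright\mu}=s$. So (\ref{eq:h}) is Proposition 1.11 of
\cite{N09}:
\[
\eta_{\mu\boxright\nu}+\eta_{\nu\boxright\mu}=\eta_{\mu\boxplus\nu}.
\]

$2^o$ Since (\ref{eq:def}) is linear in $R_\mu$, one has
$(\mu\boxright\nu)^{\boxplus(1+t)}=\mu^{\boxplus(1+t)}\boxright\nu$. Put
$h_t:=1+M_{\mu^{\boxplus(1+t)}\boxplus\nu}$. By $1^o$, both
$\bB_t(\mu\boxright\nu)$ and $\mu\boxright(\mu^{\boxplus t}\boxplus\nu)$
have $\eta$-series $R_\mu(zh_t)h_t^{-1}$. Hence they are equal, which is
Proposition 1.10 of \cite{N09}.

$3^o$ Let $\gamma$ be the distribution with $R_\gamma=\sum_iz_i^2$. Then
(\ref{eq:def}) gives $R_{\gamma\boxright\nu}=\sum_iz_i(1+M_\nu)z_i$, which is
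by definition the $\eta$-series of the distribution $\Phi(\nu)$ considered
in \cite{N09}. Thus $\gamma\boxright\nu=\bB(\Phi(\nu))$, which is Theorem 1.8
there. In the same way, (\ref{eq:R}) and (\ref{eq:def}) give
$\nu^{\boxplus t}\boxright\nu=\bB(\nu)^{\boxplus t}$ for $t\geq0$, which is
Proposition 1.12 there.
\end{remark}

\end{document}
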